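\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{assump}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{examp}{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bal}{\widehat\psi^{\mathrm{bal}}}
\newcommand{\aug}{\widehat\psi^{\mathrm{aug}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
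\DeclareMathOperator{\Cov}{Cov}

\title[Adjustment without recovery]{Adjustment for an arbitrary latent variable without recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Substitute adjustment, the statistical core of the deconfounder, adjusts a regression for a latent variable by recovering it from $p$ conditionally independent regressors. Existing guarantees need a latent variable that is discrete, or whose effects are smooth or of low rank. We show that none of this is needed when the mechanisms generating the regressors are independent draws from a common unknown distribution. The latent variable may take values in any Borel space, and the outcome may depend on it and on the other regressors in any square integrable way. Under overlap, a weighting estimator computed by convex programming estimates the adjusted mean from $n$ observations at the rate $n^{-1/2}+p^{-1/2}$, and this rate is minimax. If $n=O(p)$, an augmented version is asymptotically equivalent to an oracle that knows the latent variable and all nuisance functions, and Wald intervals are valid. If $n\neq O(p)$, no estimator is $\sqrt n$-consistent throughout the model. By contrast, observing the latent variable in place of the other regressors does not even permit uniformly consistent estimation.
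\end{abstract}

\maketitle

\section{Introduction}

The deconfounder of \citet{WB} rests on the hope that many causes make adjustment easier than one. If $X_1,X_2,\ldots$ are independent given a latent variable $Z$, then they carry information about $Z$, and an estimate of $Z$ can stand in for it in a regression of the outcome $Y$. \citet{DAmour} and \citet{Ogburn} showed that finitely many causes do not in general identify causal effects. \citet{AH} separated the causal claims from a statistical problem that is meaningful on its own. It is to estimate the adjusted mean
\begin{equation}\label{eq:chi}
\chi_x=\E\big[\E[Y\mid X_1=x;\bX_{-1}]\big]=\E\big[\E[Y\mid X_1=x;Z]\big]
\end{equation}
from $n$ observations of $(X_1,\ldots,X_p,Y)$. Here $\bX_{-1}=(X_j)_{j\ge2}$ is an infinite sequence, and the second equality holds when $Z$ can be recovered from it. They asked whether adjustment based on $p$ regressors can be justified, and whether it supports inference. Their answer covers a finite-valued $Z$ with separated and accurately estimated component means, and it concerns a variance-weighted slope in place of $\chi_x$.

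For a general $Z$ there are two obstacles. The first is that recovery can be arbitrarily slow. The second is that perfect recovery would not be enough. Without smoothness, $\chi_x$ has no uniformly consistent estimator based on observations of $(Z,X_1,Y)$ \citep{RR}. A method that aims to imitate an analyst who observes $Z$ therefore inherits the curse of dimensionality.

We show that one can do better than that analyst. The other regressors reveal more than the value of $Z$. They are also examples of how a regressor depends on $Z$. We assume that the conditional distributions of the regressors given $Z$, which we call mechanisms, are independent draws from an unknown distribution, and that the outcome regression does not involve the mechanism of $X_1$. This is the structure of a factor model with independent random loadings, and of the usual models for allele frequencies at unlinked loci \citep{BN,PSD}. We assume nothing about the dimension of $Z$, about smoothness or rank, or about separation. There are two main contributions.

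{\bf Estimation and inference for every latent variable model}. In Section~\ref{sec:setup} we construct weights by practising on the other regressors, without estimating $Z$. Theorem~\ref{thm:rate} bounds the error of the resulting estimator by a multiple of $n^{-1/2}+p^{-1/2}$, with a constant that depends only on overlap and on $\E Y^2$. Theorem~\ref{thm:clt} gives oracle equivalence and confidence intervals whenever $n=O(p)$. For discrete regressors the form of the outcome regression is unrestricted.

{\bf The number of regressors needed}. Theorem~\ref{thm:lower} shows that the rate is minimax and that $n=O(p)$ is also necessary for $\sqrt n$-consistency, even pointwise. Both lower bounds hold in a known one-dimensional model. Thus, in terms of rates, an unknown latent structure of any complexity costs no more than the simplest continuous one.

The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:discussion}. All proofs are collected in Appendix~\ref{app}.

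\subsection{Relation to existing literature}

Besides \citet{AH}, work on multiple causes includes \citet{Grimmer}, who compare the deconfounder with direct regression, \citet{Saha}, who treat a categorical confounder, and \citet{Raykov}, who derive consistency from contraction of factor scores. \citet{Guo} and \citet{WS} treat sparse parametric outcome models with a low-dimensional confounder.

The strongest nonparametric results we know of come from the literature on panels and proxies. \citet{AI} prove consistency in a smooth factor model with random row and column effects. \citet{Feng} and \citet{Deaner} obtain $\sqrt n$-inference in smooth nonlinear factor models, and \citet{Abadie} do so under low rank. These three papers bound the bias by a product of nuisance errors that must be $o(n^{-1/2})$, which limits the rank, or the dimension of $Z$ relative to the smoothness. Our nuisance estimates may converge arbitrarily slowly. In exchange, we need the regressor of interest to be exchangeable with the others, which those papers do not. We know of no earlier rate for \eqref{eq:chi} that is free of conditions on dimension, rank and smoothness.

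Our construction draws on several earlier ideas. Calibrating one locus by means of the others underlies genomic control and mixed models in genetics \citep{DR,Kang}. Weights that make a residual matrix small in operator norm were proposed for low-rank matrix completion by \citet{WWMC}. The comparison of balancing weights with the true inverse propensities, and their augmentation, follow \citet{HW}. Closest in spirit are \citet{CVV} and \citet{BC}, who estimate the mean of arbitrary values from a random subset whose distribution is known or can be sampled. \citet{CVV} compete with the best weighting rule using polynomially many sampled subsets. We determine how small the error is, and the optimal order of the number of sampled subsets, and we allow the values to depend on those subsets. The last point matters here because the other regressors may affect $Y$.

The proofs use the barrier potential of \citet{BSS}, in the regularized form of \citet{ALO} and with random updates as in \citet{SV}. They also use the drift-plus-penalty method \citep{Neely}, online-to-batch conversion \citep{CCG}, and Gaussian smoothing as in PAC-Bayesian margin bounds \citep{LST}.

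\section{Adjustment without recovery}\label{sec:setup}

\subsection{The general model}

The latent variable, the mechanisms and the regressors take values in Borel spaces $E$, $\mathcal T$ and $\cX$, respectively. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $e_1,\ldots,e_d$ for the standard basis of $\R^d$. Throughout, $p\ge2$.

\begin{assump}[Exchangeable mechanisms]\label{ass:model}
There are a distribution $\Pi$ on $\mathcal T$ and a Markov kernel $(P_{\theta,z})_{(\theta,z)\in\mathcal T\times E}$ on $\cX$ such that:
\begin{enumerate}
\item $\Theta=(\Theta_j)_{j\ge1}$ is an i.i.d.\ sequence from $\Pi$, independent of $Z$;
\item given $(\Theta,Z)$, the regressors $X_1,X_2,\ldots$ are independent, and $X_j\sim P_{\Theta_j,Z}$;
\item given $\Theta$, the triples $(Z_k,(X_{j,k})_{j\ge1},Y_k)$, $k=1,\ldots,n$, are independent copies of $(Z,\bX,Y)$.
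\end{enumerate}
We observe $(X_{1,k},\ldots,X_{p,k},Y_k)$ for $k=1,\ldots,n$.
\end{assump}

The spaces $E$ and $\mathcal T$, the distributions of $Z$ and $\Theta_j$, and the kernel are all unknown. A value of $\Theta$ determines a population, in which the regressors are conditionally independent given $Z$ as in \citet{AH}. Put $V=(\Theta_{-1},Z,\bX_{-1})$.

\begin{assump}[Overlap and outcome regression]\label{ass:outcome}
There are a known $\eta>0$ and a known measurable map $\phi:\cX\to\R^d$ with $\|\phi\|\le1$ such that:
\begin{enumerate}
\item $M(\theta,z):=\int\phi\phi^T\,\mathrm dP_{\theta,z}\succeq\eta I$ for all $\theta$ and $z$;
\item $\E Y^2<\infty$, and $\E[Y\mid\Theta,Z,\bX]=\ip{h(V)}{\phi(X_1)}$ for some measurable $h$.
\end{enumerate}
\end{assump}

Taking traces in (1) gives $d\le1/\eta$. Since $X_1$ and $V$ are independent given $(\Theta_1,Z)$,
\begin{equation}\label{eq:hmoment}
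\eta\,\E\|h(V)\|^2\le\E\big[h(V)^TM(\Theta_1,Z)h(V)\big]\le\E Y^2.
\end{equation}

\begin{dfn}[Target parameter]
Let $\psi=\E[h(V)\mid\Theta]$ and $\chi_x=\ip{\psi}{\phi(x)}$.
\end{dfn}

In the population determined by $\Theta$, this $\chi_x$ is the right-hand side of \eqref{eq:chi}.

\begin{examp}[Discrete regressors]\label{ex:discrete}
Let $\cX$ have $d$ elements, as for genotypes, and let $\phi(x)$ be the indicator vector of $x$. Then $\psi=(\chi_x)_{x\in\cX}$. Assumption~\ref{ass:outcome}(1) is the usual overlap condition $P_{\theta,z}(\{x\})\ge\eta$. Apart from the moment condition, (2) only says that the regression function does not involve $\Theta_1$. It allows $Y=f(\bX,Z,\text{noise})$ for any $f$ with $\E Y^2<\infty$ and independent noise. Each $X_j$ may also be a block of variables. This gives joint adjusted means for any fixed number of causes, and it permits dependence within blocks.
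\end{examp}

\begin{examp}[Gaussian regressors]
Let $P_{\theta,z}=\mathcal N(\mu_\theta(z),\sigma_\theta^2(z))$, where the parameters range over a known compact subset of $\R\times(0,\infty)$ and are otherwise arbitrary measurable functions. Let the outcome regression be $h_0(V)+h_1(V)X_1$. After dividing $Y$ by $(1+X_1^2)^{1/2}$ we can take $\phi(x)=(1,x)^T/(1+x^2)^{1/2}$, and overlap follows by compactness. The second coordinate of $\psi$ is the mean slope. The simulation model of \citet{AH} has this form, with a finite $E$ and a constant slope.
\end{examp}

\subsection{Balancing weights}

Write $\phi_k=\phi(X_{1,k})$, $h_k=h(V_k)$ and $\epsilon_k=Y_k-\ip{h_k}{\phi_k}$. For weights $W_k\in\R^d$ put $R_k=W_k\phi_k^T-I$. Then
\begin{equation}\label{eq:decomp}
W_kY_k=h_k+W_k\epsilon_k+R_kh_k .
\end{equation}
The oracle weights
\[
W_k^*=M(\Theta_1,Z_k)^{-1}\phi_k
\]
give the last term mean zero. In Example~\ref{ex:discrete} they are the inverse propensity weights. They cannot be estimated at any uniform rate. It is enough, however, to find weights for which $\sum_kR_kh_k$ is small for any $h_1,\ldots,h_n$ chosen without knowledge of $\Theta_1$ and $X_1$.

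Let $a_j=(X_{j,1},\ldots,X_{j,n})\in\cX^n$ be the $j$-th column of the data. Given $Z_1,\ldots,Z_n$, the columns are i.i.d. We use $a_2,a_3,\ldots$ to learn a rule that assigns weights to any column, and we then apply the rule to $a_1$. Set
\[
m=\min\{n,p-1\},\qquad B=1/\eta,\qquad\kappa=3/n+\exp(-\sqrt n/32).
\]
Fix $s\in\{1,\ldots,d\}$. For a column $a=(x_1,\ldots,x_n)$ and $w\in[-B,B]^n$ define the residual vector
\[
u(a,w)=\frac1{2B\sqrt n}\big(w_k\phi(x_k)-e_s\big)_{k=1}^n\in\R^{nd}.
\]
Each of its $n$ blocks has norm at most $n^{-1/2}$, so $\|u(a,w)\|\le1$. For a symmetric $nd\times nd$ matrix $S$ define the potential
\begin{equation}\label{eq:F}
F(S)=\min_{\tau>\lambda_{\max}(S)}\Big\{\tau+\frac{16}n\tr(\tau I-S)^{-1}\Big\}.
\end{equation}
It satisfies $F(S)\ge\lambda_{\max}(S)$ and $F(0)=8\sqrt d$. Algorithm~\ref{alg:weights} uses it to keep the residual vectors of successive columns from accumulating in any one direction.

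\begin{algorithm}[t]
\caption{Spectral balancing across regressors}\label{alg:weights}
\textbf{input:} columns $a_1,\ldots,a_{m+1}$ and $s\in\{1,\ldots,d\}$\;
set $S_0=0$\;
\For{$j=1,\ldots,m$}{
for a column $a$, let $\omega_j(a)$ be the minimizer over $w\in[-B,B]^n$ of
\[
\Big(F\big(S_{j-1}+u(a,w)u(a,w)^T\big)-F(0)-j\kappa\Big)_+^2+\frac{\|w\|^2}{B^2mn}
\]

set $u_j=u(a_{j+1},\omega_j(a_{j+1}))$ and $S_j=S_{j-1}+u_ju_j^T$\;
}
\Return{$\hat w=\frac1m\sum_{j=1}^m\omega_j(a_1)$}
\end{algorithm}

The function $F$ is convex, as a partial minimum of a jointly convex function, and it is increasing in the semidefinite order. The map $w\mapsto u(a,w)u(a,w)^T$ is convex in that order. Hence the algorithm solves $2m$ strictly convex programs in $n$ variables. Each minimizer is unique, and it is a continuous function of $S_{j-1}$ and the $\phi(x_k)$.

We run the algorithm for each $s$ and let the output $\hat w_k$ be the $s$-th coordinate of $W_k$. From now on $W_k$ and $R_k$ refer to these weights. The \emph{balancing estimator} is
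\[
\bal=\frac1n\sum_{k=1}^nW_kY_k .
\]

\subsection{Augmentation}

To obtain the oracle variance we add a crude outcome regression. Fix sets $H_1,H_2,\ldots$ that generate the $\sigma$-algebra on the space of $\bX_{-1}$, where $H_i$ involves only the coordinates $2,\ldots,i+1$. For binary regressors one can take $H_i=\{x_{i+1}=1\}$. Let $q=\min\{\lfloor(\log_2n)/10\rfloor,p-1\}$. The sets $H_1,\ldots,H_q$ divide the observations into $J=2^q\le n^{1/10}$ cells. Call a cell \emph{large} if it holds at least $\sqrt n$ observations. Let $\hat h_k$ be the average of $W_lY_l$ over the cell of observation $k$ if that cell is large, and let $\hat h_k=0$ otherwise. The \emph{augmented estimator} $\aug$ is the empirical mean of
\[
\hat h_k+W_k\big(Y_k-\ip{\hat h_k}{\phi_k}\big),\qquad k=1,\ldots,n,
\]
and $\widehat\Sigma$ is the empirical covariance matrix of these vectors.

\section{Rates and inference}\label{sec:results}

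\subsection{Bounding the estimation error}

Let $\cG$ be the $\sigma$-algebra generated by $Z_1,\ldots,Z_n$ and $(\Theta_j,a_j)_{j\ge2}$. We write $C_\eta$ for constants that depend only on $\eta$. The following proposition is the core of the analysis.

\begin{proposition}\label{prop:balance}
Suppose that Assumptions~\ref{ass:model} and \ref{ass:outcome}(1) hold.
\begin{enumerate}
\item For all $\cG$-measurable random vectors $b_1,\ldots,b_n\in\R^d$,
\begin{equation}\label{eq:balance}
\E\Big\|\sum_{k=1}^nR_kb_k\Big\|\le C_\eta\sqrt{\frac nm}\,\Big(\sum_{k=1}^n\E\|b_k\|^2\Big)^{1/2}.
\end{equation}
\item If $n,p\to\infty$, then $\frac1n\sum_{k=1}^n\E\|W_k-W_k^*\|^2\to0$.
\end{enumerate}
\end{proposition}

For $p>n$ the bound \eqref{eq:balance} has the same order as for the oracle weights, although the convergence in (2) comes with no rate. The $b_k$ may depend arbitrarily on the latent variables and on the columns used for training. In particular, we can take $b_k=h_k$.

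\begin{theorem}\label{thm:rate}
Under Assumptions~\ref{ass:model} and \ref{ass:outcome}, for all $n\ge1$ and $p\ge2$,
\[
\E\|\bal-\psi\|\le C_\eta\sqrt{\E Y^2}\,\Big(\frac1{\sqrt n}+\frac1{\sqrt p}\Big).
\]
\end{theorem}

The expectation includes the draw of the mechanisms. By Markov's inequality, the same bound divided by $\delta$ holds conditionally on $\Theta$, outside a set of populations of probability $\delta$. The distribution $\Pi$ can also be dispensed with. For a fixed list of mechanisms it suffices that the regressors entering the outcome regression are not too many and are placed at random in the list.

\begin{proposition}\label{prop:fixed}
Let $p\ge4$ and let $\theta_1,\ldots,\theta_p\in\mathcal T$ be arbitrary. Consider $p$ regressors, and replace Assumption~\ref{ass:model}(1) by the assumption that $(\Theta_1,\ldots,\Theta_p)$ is a uniformly random permutation of this list, independent of $Z$. Suppose that Assumption~\ref{ass:outcome} holds with $V=(Z,(\Theta_j,X_j)_{j\in\mathcal I})$, where $\mathcal I\subseteq\{2,\ldots,p\}$ is an unknown set with $|\mathcal I|\le p/4$. Then the bound in Theorem~\ref{thm:rate} holds if the algorithm is run with $m=\min\{n,\lfloor p/4\rfloor\}$.
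\end{proposition}

\subsection{Asymptotics of the augmented estimator}

\begin{assump}\label{ass:recover}
$h(V)$ is almost surely equal to a measurable function of $(\Theta_{-1},\bX_{-1})$.
\end{assump}

This holds if $Y$ depends on $Z$ only through $\bX$. It also holds if $Z$ is determined by the infinite sequence $\bX_{-1}$ and its mechanisms, which is the recovery assumption of \citet{AH}. No rate of recovery is involved. Define
\[
\xi_k=h_k-\psi+W_k^*\epsilon_k,\qquad\Sigma_\Theta=\E[\xi_1\xi_1^T\mid\Theta].
\]
Then $\psi+\frac1n\sum_k\xi_k$ is the augmented estimator of an oracle that knows every $h_k$ and $W_k^*$.

\begin{theorem}\label{thm:clt}
Fix a model satisfying Assumptions~\ref{ass:model}--\ref{ass:recover}, and let $n\to\infty$ with $n=O(p)$. Then
\[
\sqrt n\,(\aug-\psi)=\frac1{\sqrt n}\sum_{k=1}^n\xi_k+o_P(1)
\qquad\text{and}\qquad\widehat\Sigma\overset P\to\Sigma_\Theta .
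\]
Consequently, if $v\in\R^d$ satisfies $v^T\Sigma_\Theta v>0$ almost surely, then for every $t\in\R$,
\[
\P\Big(\sqrt n\,\ip v{\aug-\psi}\le t\,(v^T\widehat\Sigma v)^{1/2}\;\Big|\;\Theta\Big)\overset P\to\Phi(t),
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

\begin{rem}
Consider Example~\ref{ex:discrete}, condition on $\Theta$, and let $\pi_x=\P(X_1=x\mid Z)$. The asymptotic variance for $\chi_x$ is
\[
\Var[h_x(V)]+\E\big[\Var[Y\mid X_1=x;V]/\pi_x\big].
\]
This is the efficiency bound for adjustment by the fully observed $V$ when its distribution is unrestricted \citep{RRZ,Hahn}. By the law of total variance, the corresponding bound for adjustment by an observed $Z$ alone exceeds it by $\E[(\pi_x^{-1}-1)\Var[h_x(V)\mid Z]]\ge0$.
\end{rem}

\subsection{Lower bounds}

By the \emph{Bernoulli model} we mean the following. The latent variable is uniform on $[\frac14,\frac34]$, the regressors are i.i.d.\ Bernoulli$(Z)$ given $Z$, and $Y$ is binary with
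\[
\P(Y=1\mid Z,\bX)=X_1\,b(Z,\bX_{-1}).
\]
Only the measurable function $b$, with values in $[0,1]$, is unknown. Assumptions~\ref{ass:model}--\ref{ass:recover} hold with $\Pi$ a point mass and $\eta=\frac14$. The adjusted mean at $x=1$ is $\chi_1=\E\,b(Z,\bX_{-1})$.

\begin{theorem}\label{thm:lower}
In the Bernoulli model the following hold.
\begin{enumerate}
\item There is a universal $c>0$ such that, for all $n$ and $p$ and every estimator $T$,
\[
\sup_b\E_b|T-\chi_1|\ge c\,\Big(\frac1{\sqrt n}+\frac1{\sqrt p}\Big).
\]
\item If $p=p_n$ and $\liminf p_n/n=0$, then for every sequence of estimators $T_n$ there is a fixed $b$ under which $\sqrt n\,(T_n-\chi_1)$ is not tight.
\end{enumerate}
\end{theorem}

The proof quantifies the non-identifiability observed by \citet{DAmour}. Theorems~\ref{thm:rate} and \ref{thm:lower} together show that \emph{an estimator that is $\sqrt n$-consistent in every model exists if and only if $n=O(p)$}.

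The last result concerns the role of our assumptions and of our target. Its first part is a version of the argument of \citet{RR}. Its second part concerns the slope studied by \citet{AH},
\[
\beta_1=\E\big[\Cov[X_1,Y\mid Z]\big]\big/\,\E\big[\Var[X_1\mid Z]\big],
\]
computed conditionally on $\Theta$.

\begin{proposition}\label{prop:oracle}
Fix $n$. Take suprema over the models satisfying Assumptions~\ref{ass:model}--\ref{ass:recover} with $Z$ uniform on $[0,1]$, binary regressors and outcome, $\phi$ as in Example~\ref{ex:discrete}, and $\eta=\frac14$.
\begin{enumerate}
\item If $T$ is a function of $(Z_k,X_{1,k},Y_k)_{k\le n}$, then $\sup\P(|T-\chi_1|\ge\frac18)\ge\frac12$. If the mechanisms may be an arbitrary fixed sequence, this remains true when $T$ also uses all the other regressors.
\item If $T$ is a function of $(Z_k,(X_{j,k})_{j\ge1},Y_k)_{k\le n}$, then $\sup\P(|T-\beta_1|\ge\frac1{28})\ge\frac14$.
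\end{enumerate}
\end{proposition}

Thus the other regressors are worth more than the latent variable itself, and exchangeability cannot simply be dropped. Moreover, in this generality the adjusted mean is estimable at a uniform rate while the weighted slope is not.

\section{Discussion}\label{sec:discussion}

\subsection{Causal interpretations}

All our results concern the observational distribution. If adjustment for $(Z,\bX_{-1})$ removes confounding, then $\chi_x$ is a mean potential outcome, and Theorem~\ref{thm:clt} gives confidence intervals for causal contrasts. A confounder that affects only $X_1$ and $Y$ is not removed. The results therefore leave the objections about single-cause confounding intact. They show that confounding shared by exchangeable causes can be removed whatever its form.

\subsection{Merits and limitations}

The method needs no factor model, no number of components and no bandwidth. Its substantive assumption is that the regressor of interest depends on $Z$ in a way that is typical of the other regressors and unrelated to the outcome regression. In genetics this can fail at a locus whose frequencies were shaped by selection on the trait. If $\Theta_1$ is instead drawn independently from a distribution with density at most $\Lambda$ with respect to $\Pi$, then \eqref{eq:balance} and Theorem~\ref{thm:rate} hold with an extra factor $\Lambda$, by a change of measure.

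Theorem~\ref{thm:rate} is uniform over models, whereas Theorem~\ref{thm:clt} is pointwise. The condition $n=O(p)$ is the price of generality. For well separated finite mixtures far fewer regressors suffice \citep{AH}. Our constants were chosen to keep the proofs short, and we have not studied the algorithm numerically.

\subsection{Possible extensions}

For continuous regressors we assume that the regression is finite-dimensional in $x$, although its coefficients are arbitrary functions of $V$. The optimal rate for a nonparametric curve $x\mapsto\chi_x$ remains open. So does the treatment of dependence between regressors that does not respect blocks, as under linkage disequilibrium.

\appendix

\section{Proofs and auxiliary results}\label{app}

Unless stated otherwise, $C$ and $c$ are universal positive constants whose values may change from line to line.

\subsection{Auxiliary results on Algorithm~\ref{alg:weights}}

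We use the following inequality \citep[Theorem~6.7]{BLM}. Let $f$ be a function of independent variables, and let $f_k$ be its infimum over the $k$-th argument. If $\sum_k(f-f_k)^2\le\nu$ almost surely, then
\begin{equation}\label{eq:blm}
\P(f>\E f+t)\le\exp(-t^2/(2\nu)),\qquad t>0.
\end{equation}

\begin{lemma}\label{lem:step}
Let $S$ be a fixed symmetric matrix, and let $U\in\R^{nd}$ consist of $n$ independent blocks in $\R^d$ with mean zero and norm at most $n^{-1/2}$. Then $\Delta=F(S+UU^T)-F(S)$ satisfies $\Delta\ge0$, $\E\Delta\le\kappa$ and $\E\Delta^2\le Cn^{-3/2}$.
\end{lemma}

\begin{proof}
Since $0\preceq UU^T\preceq I$ and $F(S+I)=F(S)+1$, monotonicity gives $0\le\Delta\le1$. Let $\tau$ attain the minimum in \eqref{eq:F}, and put $G=(\tau I-S)^{-1}$. The first order condition is $\tr G^2=n/16$, and so $\|G\|\le\sqrt n/4$. The matrix $\Gamma=\E UU^T$ is block diagonal with $\|\Gamma\|\le1/n$ and $\tr\Gamma\le1$. Hence
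\begin{equation}\label{eq:quad}
\E\,U^TG^2U\le\frac1{16},\qquad
\E\,U^TGU\le(\tr G^2)^{1/2}(\tr\Gamma^2)^{1/2}\le\frac14 .
\end{equation}

Consider the convex function $f(U)=\|G^{1/2}U\|$ on the product of $n$ balls of radius $n^{-1/2}$. By \eqref{eq:quad}, $\E f\le\frac12$. At each point $f$ has a subgradient $g=(g_1,\ldots,g_n)$ with $\|g\|^2\le\|G\|$, and convexity gives $f-f_k\le2n^{-1/2}\|g_k\|$. Thus \eqref{eq:blm} applies with $\nu=n^{-1/2}\ge4\|G\|/n$. Taking $t=\frac14$, the event $A=\{U^TGU\le\frac9{16}\}$ satisfies $\P(A^c)\le\exp(-\sqrt n/32)$.

On $A$ the matrix $\tau I-S-UU^T$ is positive definite. Using the same $\tau$ in \eqref{eq:F}, the Sherman--Morrison formula gives
\[
\Delta\le\frac{16}n\,\frac{U^TG^2U}{1-U^TGU}\le\frac{256}{7n}\,U^TG^2U .
\]
By \eqref{eq:quad}, $\E[\Delta1_A]\le3/n$, and therefore $\E\Delta\le\kappa$. On $A$ we also have $U^TG^2U\le\|G\|\,U^TGU\le9\sqrt n/64$, so that $\Delta\le6/\sqrt n$. Hence $\E\Delta^2\le18n^{-3/2}+\P(A^c)\le Cn^{-3/2}$.
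\end{proof}

Let $\cF_j$ be generated by $Z_1,\ldots,Z_n$ and $(\Theta_l,a_l)_{2\le l\le j+1}$. The rule $\omega_j(\cdot)$ is $\cF_{j-1}$-measurable, and $u_j$ is $\cF_j$-measurable. The oracle weights for column $j$ are
\[
w_j^*=\big(e_s^TM(\Theta_j,Z_k)^{-1}\phi(X_{j,k})\big)_{k=1}^n\in[-B,B]^n .
\]

\begin{lemma}\label{lem:train}
We have $\E\|S_m\|^2\le Cd$ and
\[
\frac1m\sum_{j=1}^m\E\big[\|\omega_j(a_{j+1})\|^2-\|w_{j+1}^*\|^2\big]\le CB^2\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $D_j=F(S_j)-F(0)-j\kappa$. Given $\cF_{j-1}$ and $\Theta_{j+1}$, the vector $U=u(a_{j+1},w_{j+1}^*)$ has independent blocks, and they have mean zero by the definition of $M$. Thus Lemma~\ref{lem:step} applies conditionally to $\Delta_j=F(S_{j-1}+UU^T)-F(S_{j-1})$. The oracle weights are feasible in the program defining $\omega_j(a_{j+1})$, so
\begin{align*}
(D_j)_+^2+\frac{\|\omega_j(a_{j+1})\|^2-\|w_{j+1}^*\|^2}{B^2mn}
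&\le(D_{j-1}+\Delta_j-\kappa)_+^2\\
&\le\big((D_{j-1})_++\Delta_j-\kappa\big)^2 .
\end{align*}
Expand the last square. The cross term $2(D_{j-1})_+(\Delta_j-\kappa)$ has nonpositive expectation, and $\E(\Delta_j-\kappa)^2\le\E\Delta_j^2+\kappa^2\le Cn^{-3/2}$. Summing over $j$, with $D_0=0$, gives
\[
\E(D_m)_+^2+\frac1{B^2mn}\sum_{j=1}^m\E\big[\|\omega_j(a_{j+1})\|^2-\|w_{j+1}^*\|^2\big]\le Cmn^{-3/2}\le\frac C{\sqrt n}.
\]
Dropping the first term proves the second claim. Since $\|w_{j+1}^*\|^2\le B^2n$, we also get $\E(D_m)_+^2\le1+C$. Finally, $\|S_m\|\le F(S_m)\le8\sqrt d+n\kappa+(D_m)_+$, and $n\kappa$ is bounded.
\end{proof}

The next lemma passes from the training columns to a fresh column, simultaneously for all test vectors. It does not depend on the dimension.

\begin{lemma}\label{lem:transfer}
Let $u_1,\ldots,u_m$ be random vectors in the unit ball of $\R^N$, adapted to a filtration $(\cF_j)$. Let $\mu_j$ be the conditional distribution of $u_j$ given $\cF_{j-1}$, and put
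\[
S=\sum_{j=1}^mu_ju_j^T,\qquad K=\sup_{\|b\|\le1}\frac1m\sum_{j=1}^m\int|\ip ub|\,\mu_j(\mathrm du).
\]
Then $\E K^2\le C(1+\E\|S\|^2)/m$.
\end{lemma}

\begin{proof}
For $t\in(0,1]$ and $v\in\R^N$ let
\[
L_t(v)=\sum_{j=1}^m1(|\ip{u_j}v|>t),\qquad\bar L_t(v)=\sum_{j=1}^m\mu_j\{u:|\ip uv|>t\}.
\]
An indicator $I$ with mean $\rho$ satisfies $\E e^{\rho/2-I}=e^{\rho/2}(1-(1-e^{-1})\rho)\le1$. By successive conditioning, $\E\exp(\bar L_t(v)/2-L_t(v))\le1$ for each fixed $v$. Define $\sigma$ by $\sigma^6=t^4/m$, let $\gamma_b=\mathcal N(b,\sigma^2I)$, and put
\[
\zeta_t=\log\int\exp\big(\bar L_t/2-L_t\big)\,\mathrm d\gamma_0 .
\]
By Fubini's theorem $\E e^{\zeta_t}\le1$. Hence $\P(\zeta_t>y)\le e^{-y}$ and $\E(\zeta_t)_+^2\le2$. The Kullback--Leibler divergence of $\gamma_b$ from $\gamma_0$ is $\|b\|^2/(2\sigma^2)$. Jensen's inequality therefore gives, simultaneously for all $\|b\|\le1$,
\begin{equation}\label{eq:pac}
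\frac12\int\bar L_t\,\mathrm d\gamma_b\le\int L_t\,\mathrm d\gamma_b+\frac1{2\sigma^2}+\zeta_t .
\end{equation}

For $\|u\|\le1$ and $v\sim\gamma_b$, the variable $\ip uv$ is normal with mean $\ip ub$ and variance at most $\sigma^2$. If $|\ip ub|>t$, then $|\ip uv|>t$ with probability at least $\frac12$. Thus the left side of \eqref{eq:pac} is at least $\bar L_t(b)/4$. For the right side, Markov's inequality with the fourth moment gives
\[
\gamma_b\{v:|\ip uv|>t\}\le1(|\ip ub|>t/2)+\frac{3\sigma^4}{(t/2)^4}\le\frac{4\ip ub^2}{t^2}+\frac{48\sigma^4}{t^4}.
\]
Since $m\sigma^4/t^4=\sigma^{-2}=m^{1/3}t^{-4/3}$, we obtain
\[
\sup_{\|b\|\le1}\bar L_t(b)\le16\|S\|\,t^{-2}+194\,m^{1/3}t^{-4/3}+4(\zeta_t)_+ .
\]
Now $\sum_j\int|\ip ub|\,\mu_j(\mathrm du)=\int_0^1\bar L_t(b)\,\mathrm dt$. Use $\bar L_t\le m$ for $t\le m^{-1/2}$ and the last display for larger $t$. This gives
\[
mK\le\sqrt m\,(583+16\|S\|)+4\int_0^1(\zeta_t)_+\,\mathrm dt .
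\]
The last integral has second moment at most $2$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:balance}}

It suffices to treat each coordinate $s$ separately, since $d\le1/\eta$. Write $r_k=\hat w_k\phi_k-e_s$, which is the $s$-th row of $R_k$. Given $Z_1,\ldots,Z_n$, the pairs $(\Theta_j,a_j)$ are i.i.d. Let $Q$ be the conditional distribution of one column. Then $Q$ is the distribution of $a_{j+1}$ given $\cF_{j-1}$, and also that of $a_1$ given $\cG$. It follows that the distribution of $u(a_1,\omega_j(a_1))$ given $\cG$ equals the distribution $\mu_j$ of $u_j$ given $\cF_{j-1}$.

(1) Let $b=(b_1,\ldots,b_n)$. Since $u(a,w)$ is affine in $w$,
\begin{equation}\label{eq:fresh}
\E\Big[\Big|\sum_k\ip{r_k}{b_k}\Big|\;\Big|\;\cG\Big]
\le\frac{2B\sqrt n}m\sum_{j=1}^m\int|\ip ub|\,\mu_j(\mathrm du)\le2B\sqrt n\,K\|b\| .
\end{equation}
Lemmas~\ref{lem:train} and \ref{lem:transfer} give $\E K^2\le Cd/m$, and \eqref{eq:balance} follows from the Cauchy--Schwarz inequality.

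(2) The vectors $\omega_j(a_1)$ and $\omega_j(a_{j+1})$ have the same distribution, and so do $w_1^*$ and $w_{j+1}^*$. By convexity and Lemma~\ref{lem:train},
\[
\E\|\hat w\|^2-\E\|w_1^*\|^2\le CB^2\sqrt n .
\]
Let $\lambda(\theta,z)=M(\theta,z)^{-1}e_s$ and $\lambda_k=\lambda(\Theta_1,Z_k)$, so that $w_{1,k}^*=\ip{\lambda_k}{\phi_k}$. With $r_k^*=w_{1,k}^*\phi_k-e_s$ we have
\[
\|\hat w-w_1^*\|^2=\|\hat w\|^2-\|w_1^*\|^2-2\sum_k\ip{\lambda_k}{r_k-r_k^*}.
\]
Here $\E\ip{\lambda_k}{r_k^*}=0$. It remains to show that $n^{-1}\E|\sum_k\ip{\lambda_k}{r_k}|\to0$.

Fix $\delta>0$. The function $\lambda$ is bounded, and $\Theta_1$ and $Z$ are independent. Hence $\lambda(\Theta_1,Z)$ is within $\delta$ in $L^2$ of a finite sum $\sum_if_i(\Theta_1)g_i(Z)$, with bounded real $f_i$ and bounded $\R^d$-valued $g_i$. Since $\|r_k\|\le2B$,
\[
\frac1n\E\Big|\sum_k\ip{\lambda_k}{r_k}\Big|\le2B\delta+\sum_i\frac{\sup|f_i|}n\,\E\Big|\sum_k\ip{g_i(Z_k)}{r_k}\Big| .
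\]
By part (1), each term of the finite sum is $O(m^{-1/2})$. Let $n,p\to\infty$ and then $\delta\to0$. \qed

\subsection{Proofs of Theorem~\ref{thm:rate} and Proposition~\ref{prop:fixed}}

Let $\mathcal H$ be generated by $\cG$ and $(\Theta_1,a_1)$. The weights are $\mathcal H$-measurable and satisfy $\|W_k\|\le B\sqrt d$. Given $\mathcal H$, the $\epsilon_k$ are independent with mean zero.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{eq:decomp},
\[
\bal-\psi=\frac1n\sum_k(h_k-\psi)+\frac1n\sum_kW_k\epsilon_k+\frac1n\sum_kR_kh_k .
\]
Conditioning on $\Theta$ shows that the first term has second moment at most $\E\|h_1\|^2/n$. Conditioning on $\mathcal H$ shows that the second has second moment at most $dB^2\E Y^2/n$. The $h_k$ are $\cG$-measurable, so by \eqref{eq:balance} the third has expected norm at most $C_\eta(\E\|h_1\|^2/m)^{1/2}$. The result follows from \eqref{eq:hmoment} and $m\ge\min\{n,p/2\}$.
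\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
We may identify each mechanism with its position in the list, so that they are distinct. Lemma~\ref{lem:train} did not use the distribution of the mechanisms, and Lemma~\ref{lem:transfer} holds for any adapted sequence. Hence $\E K^2\le Cd/m$ still holds.

Redefine $\cG$ to be generated by the $Z_k$ and by $(\Theta_l,a_l)$ for $l\in\mathcal I\cup\{2,\ldots,m+1\}$. This set has at most $p/2$ elements. Given $\cF_{j-1}$, the mechanism $\Theta_{j+1}$ is uniform on the at most $p$ entries not yet used. Given $\cG$, the mechanism $\Theta_1$ is uniform on a subset of those entries of size at least $p/2$. In both cases the column is then drawn from the same kernel. Thus the distribution of $u(a_1,\omega_j(a_1))$ given $\cG$ is bounded by $2\mu_j$, and \eqref{eq:fresh} holds with an extra factor $2$. The $h_k$ are $\cG$-measurable and $m\ge\min\{n,p/8\}$, so the proof of Theorem~\ref{thm:rate} applies.
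\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

Here $n/m$ is bounded and $q\to\infty$. Constants may depend on the model and on the bound for $n/m$. Define $\bar h_k$ in the same way as $\hat h_k$, with $h_l$ in place of $W_lY_l$. The cells and the $\bar h_k$ are $\cG$-measurable. By \eqref{eq:decomp},
\begin{equation}\label{eq:rho}
\begin{gathered}
\hat h_k+W_k(Y_k-\ip{\hat h_k}{\phi_k})=\psi+\xi_k+\rho_k,\\
\rho_k=R_k(h_k-\bar h_k)+R_k(\bar h_k-\hat h_k)+(W_k-W_k^*)\epsilon_k .
\end{gathered}
\end{equation}
We show that
\begin{equation}\label{eq:goal}
\frac1{\sqrt n}\sum_k\rho_k\overset P\to0\qquad\text{and}\qquad\frac1n\sum_k\|\rho_k\|^2\overset P\to0
\end{equation}
by treating the three terms of $\rho_k$ in turn. Recall that $W_k$, $W_k^*$ and $R_k$ are uniformly bounded.

\emph{First term.} Let $h^{(q)}$ be the conditional expectation of $h(V)$ given $\Theta_{-1}$ and the indicators of $\bX_{-1}\in H_i$, $i\le q$. By Assumption~\ref{ass:recover} and martingale convergence, $\E\|h(V)-h^{(q)}\|^2\to0$. The values $h_k^{(q)}$ are constant within each cell, and the cell average minimizes the sum of squares. The cells that are not large hold at most $J\sqrt n$ observations in total. Hence, for every $t>0$,
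\[
\frac1n\sum_k\E\|h_k-\bar h_k\|^2\le\E\|h(V)-h^{(q)}\|^2+\frac{tJ}{\sqrt n}+\E\big[\|h_1\|^21(\|h_1\|^2>t)\big].
\]
Letting $n\to\infty$ and then $t\to\infty$ shows that the left side tends to zero. This gives the second part of \eqref{eq:goal} for this term. The first part follows from \eqref{eq:balance} with $b_k=h_k-\bar h_k$.

\emph{Second term.} For a large cell $c$ with $n_c$ observations put
\[
A_c=\frac1{n_c}\sum_{k\in c}R_k,\qquad T_c=\sum_{k\in c}(R_kh_k+W_k\epsilon_k),
\]
and set both to zero for the other cells. Then $\hat h_k-\bar h_k=T_c/n_c$ for $k\in c$. Apply \eqref{eq:balance} with $b_k=e_s1(k\in c,\ c\text{ large})/n_c$, for which $\sum_k\|b_k\|^2\le n^{-1/2}$. This gives $\E\|A_c\|\le Cn^{-1/4}$. Applying it with $b_k=h_k1(k\in c,\ c\text{ large})$, and conditioning on $\mathcal H$ for the terms $W_k\epsilon_k$, gives $\E\|T_c\|\le C\sqrt n$. Therefore
\begin{gather*}
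\frac1{\sqrt n}\Big\|\sum_kR_k(\hat h_k-\bar h_k)\Big\|\le\frac1{\sqrt n}\Big(\sum_c\|A_c\|\Big)\Big(\sum_c\|T_c\|\Big)=O_P(J^2n^{-1/4}),\\
\frac1n\sum_k\|\hat h_k-\bar h_k\|^2\le n^{-3/2}\Big(\sum_c\|T_c\|\Big)^2=O_P(J^2n^{-1/2}).
\end{gather*}
Both tend to zero because $J\le n^{1/10}$.

\emph{Third term.} The summands are orthogonal given $\mathcal H$. So both parts of \eqref{eq:goal} follow if $n^{-1}\sum_k\E[\|W_k-W_k^*\|^2\epsilon_k^2]\to0$. For every $t>0$ this quantity is at most
\[
\frac tn\sum_k\E\|W_k-W_k^*\|^2+C\,\E\big[\epsilon_1^21(\epsilon_1^2>t)\big].
\]
Apply Proposition~\ref{prop:balance}(2) and then let $t\to\infty$. This proves \eqref{eq:goal}.

The expansion of $\aug$ follows from \eqref{eq:rho} and the first part of \eqref{eq:goal}. Given $\Theta$, the $\xi_k$ are i.i.d.\ with mean zero and almost surely finite covariance $\Sigma_\Theta$. The law of large numbers, the second part of \eqref{eq:goal} and the Cauchy--Schwarz inequality give $\widehat\Sigma\to\Sigma_\Theta$ in probability. If the probability of an event tends to zero, then its conditional probability given $\Theta$ tends to zero in probability. The last claim therefore follows from the central limit theorem and Slutsky's theorem, applied conditionally on $\Theta$. \qed

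\subsection{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:oracle}}

\begin{lemma}\label{lem:hidden}
In the Bernoulli model let $\bX_{2:p}=(X_2,\ldots,X_p)$. There is a function $\delta_p$ of $(Z,\bX_{2:p})$ with
\[
|\delta_p|\le1,\qquad\E[Z\delta_p\mid\bX_{2:p}]=0,\qquad\E\delta_p\ge c/\sqrt p .
\]
\end{lemma}

\begin{proof}
Let $\bar Z=\E[Z\mid\bX_{2:p}]$ and $\varsigma=\operatorname{sign}(Z-\bar Z)$, and put
\[
\delta_p=\tfrac12\big(\E[\varsigma Z\mid\bX_{2:p}]/\bar Z-\varsigma\big).
\]
The first two properties are immediate, and
\[
\E\delta_p=\E\big[|Z-\bar Z|/(2\bar Z)\big]\ge\tfrac12\E|Z-\bar Z| .
\]
The variable $\bar Z$ is a function of $X_2+\cdots+X_p$, which takes $p$ values. By Stirling's formula, each value has conditional probability at most $C/\sqrt p$ given $Z=z\in[\frac14,\frac34]$. Since $Z$ has density $2$, summing over the values gives $\P(|Z-\bar Z|\le t)\le p\cdot4t\cdot C/\sqrt p$. Taking $t=1/(8C\sqrt p)$ yields $\E|Z-\bar Z|\ge t/2$.
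\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The distribution of $(X_1,\ldots,X_p,Y)$ depends on $b$ only through
\[
\P(X_1=1,Y=1\mid\bX_{2:p})=\E[Zb\mid\bX_{2:p}].
\]
It is therefore unchanged when a multiple of $\delta_p$ is added to $b$.

(1) The choices $b=(1\pm\delta_p)/2$ give the same distribution of the data, and their targets differ by at least $c/\sqrt p$. The constants $b=\frac12+\frac1{4\sqrt n}$ and $b=\frac12$ give data distributions with Kullback--Leibler divergence at most $\frac14$, and hence total variation distance at most $\frac12$. For either pair, the sum of the two risks is at least half the difference between the targets. Combining the two bounds proves the claim.

(2) Choose $n_1<n_2<\cdots$ such that $p(r):=p_{n_r}$ satisfies $2^{-r}\sqrt{n_r/p(r)}\ge r$. For a sequence of signs $\iota=(\iota_r)_{r\ge1}$ let
\[
b_\iota=\tfrac12+\sum_{r\ge1}2^{-r-1}\iota_r\,\delta_{p(r)}\in[0,1].
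\]
Changing the sign $\iota_r$ leaves the distribution of the data at sample size $n_r$ unchanged, and it moves $\chi_1$ by at least $cr/\sqrt{n_r}$. Hence
\[
\alpha_r(\iota)=\P_{b_\iota}\big(\sqrt{n_r}\,|T_{n_r}-\chi_1|\ge cr/2\big)
\]
has mean at least $\frac12$ when the signs are independent and uniform. By Fatou's lemma applied to $1-\alpha_r$, there is a sequence $\iota$ with $\limsup_r\alpha_r(\iota)\ge\frac12$. Under $b_\iota$ tightness fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Divide $[0,1]$ into $L$ intervals of equal length. For $\iota\in\{-1,1\}^L$ let $f_\iota$ equal $\iota_l$ on the first half of interval $l$ and $-\iota_l$ on its second half. Then $\int f_\iota=0$. With probability at least $1-n^2/L$, the $Z_k$ lie in distinct intervals. Given such $Z_k$, and with $\iota$ uniform, the $f_\iota(Z_k)$ are independent uniform signs. We specify a mechanism by its success probability.

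(1) In model $\iota$ let all mechanisms be $\frac12+\frac14f_\iota$, and let $\P(Y=1\mid Z,\bX)=X_1(1+f_\iota(Z))/2$. Then $\chi_1=\frac12$. In the alternative model let all mechanisms be $\frac12$, and let $\P(Y=1\mid Z,\bX)=\frac34X_1$. Then $\chi_1=\frac34$. Given $Z_k$ in distinct intervals, the pairs $(X_{1,k},Y_k)$ are i.i.d.\ both under the uniform mixture over $\iota$ and under the alternative. In both cases they take the values $(0,0)$, $(1,0)$ and $(1,1)$ with probabilities $\frac12$, $\frac18$ and $\frac38$. The two probabilities of an error of at least $\frac18$ therefore sum to at least $1-n^2/L$. Let $L\to\infty$. For the second claim, give the regressors $j\ge2$ the mechanism $\frac14+\frac z2$ in all these models and repeat the argument.

(2) Let $Y=X_11(Z<\frac12)$, and consider two models. In both, a mechanism equals $\frac14+\frac z2$ with probability $\frac12$, which ensures Assumption~\ref{ass:recover}. Otherwise it equals $\frac12+\frac14f_\iota(z)1(z<\frac12)$ with a fresh uniform $\iota$ in the first model, and it equals $\frac12$ in the second. Condition on the event, of probability $\frac12$, that $\Theta_1$ is of the latter kind. Then
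\[
\beta_1=\frac{3/32}{3/32+1/8}=\frac37
\]
in the first model, and $\beta_1=\frac12$ in the second. Given $Z_k$ in distinct intervals, the data have the same distribution in the two models. The two probabilities of an error of at least $\frac1{28}$ therefore sum to at least $\frac12(1-n^2/L)$. Let $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abadie et~al.(2024)]{Abadie}
Abadie, A., Agarwal, A., Dwivedi, R. and Shah, A. (2024). Doubly robust inference in causal latent factor models. arXiv:2402.11652.

\bibitem[Adams and Hansen(2024)]{AH}
Adams, J. and Hansen, N.~R. (2024). Substitute adjustment via recovery of latent variables. arXiv:2403.00202.

\bibitem[Allen-Zhu et~al.(2015)]{ALO}
Allen-Zhu, Z., Liao, Z. and Orecchia, L. (2015). Spectral sparsification and regret minimization beyond matrix multiplicative updates. \emph{STOC}.

\bibitem[Athey and Imbens(2025)]{AI}
Athey, S. and Imbens, G. (2025). Identification of average treatment effects in nonparametric panel models. arXiv:2503.19873.

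\bibitem[Balding and Nichols(1995)]{BN}
Balding, D.~J. and Nichols, R.~A. (1995). A method for quantifying differentiation between populations at multi-allelic loci and its implications for investigating identity and paternity. \emph{Genetica} 96.

\bibitem[Batson et~al.(2012)]{BSS}
Batson, J., Spielman, D.~A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41.

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Brown-Cohen(2021)]{BC}
Brown-Cohen, J. (2021). Faster algorithms and constant lower bounds for the worst-case expected error. arXiv:2112.13832.

\bibitem[Cesa-Bianchi et~al.(2004)]{CCG}
Cesa-Bianchi, N., Conconi, A. and Gentile, C. (2004). On the generalization ability of on-line learning algorithms. \emph{IEEE Trans. Inform. Theory} 50.

\bibitem[Chen et~al.(2020)]{CVV}
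Chen, J.~Y., Valiant, G. and Valiant, P. (2020). Worst-case analysis for randomly collected data. \emph{NeurIPS}. arXiv:1911.03605.

\bibitem[D'Amour(2019)]{DAmour}
D'Amour, A. (2019). On multi-cause approaches to causal inference with unobserved confounding: two cautionary failure cases and a promising alternative. \emph{AISTATS}.

\bibitem[Deaner et~al.(2026)]{Deaner}
Deaner, B., Hsiang, C.-W. and Zeleneev, A. (2026). Simple specification-free causal inference in large panels. arXiv:2503.20769.

\bibitem[Devlin and Roeder(1999)]{DR}
Devlin, B. and Roeder, K. (1999). Genomic control for association studies. \emph{Biometrics} 55.

\bibitem[Feng(2026)]{Feng}
Feng, Y. (2026). Causal inference in possibly nonlinear factor models. arXiv:2008.13651, first version 2020.

\bibitem[Grimmer et~al.(2023)]{Grimmer}
Grimmer, J., Knox, D. and Stewart, B.~M. (2023). Na\"ive regression requires weaker assumptions than factor models to adjust for multiple cause confounding. \emph{J. Mach. Learn. Res.} 24.

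\bibitem[Guo et~al.(2022)]{Guo}
Guo, Z., \'Cevid, D. and B\"uhlmann, P. (2022). Doubly debiased lasso: high-dimensional inference under hidden confounding. \emph{Ann. Statist.} 50.

\bibitem[Hahn(1998)]{Hahn}
Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66.

\bibitem[Hirshberg and Wager(2021)]{HW}
Hirshberg, D.~A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Statist.} 49.

\bibitem[Kang et~al.(2010)]{Kang}
Kang, H.~M. et al. (2010). Variance component model to account for sample structure in genome-wide association studies. \emph{Nature Genetics} 42.

\bibitem[Langford and Shawe-Taylor(2002)]{LST}
Langford, J. and Shawe-Taylor, J. (2002). PAC-Bayes and margins. \emph{NeurIPS}.

\bibitem[Neely(2010)]{Neely}
Neely, M.~J. (2010). \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool.

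\bibitem[Ogburn et~al.(2020)]{Ogburn}
Ogburn, E.~L., Shpitser, I. and Tchetgen Tchetgen, E.~J. (2020). Counterexamples to ``The blessings of multiple causes'' by Wang and Blei. arXiv:2001.06555.

\bibitem[Pritchard et~al.(2000)]{PSD}
Pritchard, J.~K., Stephens, M. and Donnelly, P. (2000). Inference of population structure using multilocus genotype data. \emph{Genetics} 155.

\bibitem[Raykov et~al.(2026)]{Raykov}
Raykov, Y.~P., Luo, H., Strait, J.~D. and KhudaBukhsh, W.~R. (2026). Shrinkage priors for Bayesian substitute confounders. arXiv:2606.18535.

\bibitem[Robins and Ritov(1997)]{RR}
Robins, J.~M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16.

\bibitem[Robins et~al.(1994)]{RRZ}
Robins, J.~M., Rotnitzky, A. and Zhao, L.~P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.} 89.

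\bibitem[Saha et~al.(2026)]{Saha}
Saha, A., Bates, S. and Shah, D. (2026). Causal inference with categorical unobserved confounder via mixture learning. arXiv:2605.19006.

\bibitem[Srivastava and Vershynin(2013)]{SV}
Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41.

\bibitem[Wang et~al.(2021)]{WWMC}
Wang, J., Wong, R.~K.~W., Mao, X. and Chan, K.~C.~G. (2021). Matrix completion with model-free weighting. \emph{ICML}. arXiv:2106.05850.

\bibitem[Wang and Blei(2019)]{WB}
Wang, Y. and Blei, D.~M. (2019). The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.} 114.

\bibitem[Wang and Shah(2025)]{WS}
Wang, Y. and Shah, R. (2025). Latent confounding in high-dimensional nonlinear models. arXiv:2508.06274.

\end{thebibliography}

\end{document}
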